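\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\At}{\mathit{At}}
\newcommand{\size}{\mathit{size}}
\newcommand{\wfs}{\mathit{wfs}}
\newcommand{\dist}{\mathit{dist}}
\newcommand{\load}{\mathit{load}}
\newcommand{\capa}{\mathit{cap}}
\newcommand{\LP}{\mathcal{LP}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{On faster algorithms for the well-founded semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a propositional logic program with $n$ atoms and $m$ rules.
Lonc and Truszczy\'nski computed the well-founded model of $P$ in time
$O(n^2+\size(P))$ under the assumption that each body contains at most one
positive atom. Later work on dynamic graphs gives expected time
$O(m\log^4 n+\size(P))$ for this class. We lower the bound to
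$O(m\log^3 n\log\log n+\size(P))$, by speeding up the maintenance of
strongly connected components under edge deletions. We then drop the
assumption on bodies. For every fixed $k$, programs with at most $k$
positive atoms per body are handled deterministically in time
$O(n^{1+1/k}m^{1-1/k}+\size(P))$. The case $k=1$ is the theorem of Lonc and
Truszczy\'nski, and the case $k=2$ improves a bound of Berman, Schlipf and
Franco by the factor $(m/n)^{1/6}$. For arbitrary programs we obtain the
bounds $O(nm+\size(P))$ and $o(n\cdot\size(P))$.
\end{abstract}

\section{Introduction}
\label{intro}

The well-founded semantics \cite{vrs91} divides the atoms of a logic program
with negation into true, false and undefined ones. We are concerned with the
time needed to find this division for a finite propositional program $P$.
Throughout, $n$ is the number of atoms of $P$, $m$ is the number of its
rules, and $\size(P)$ counts all atom occurrences. We write $\LP_k$ for the
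class of programs in which no body has more than $k$ positive atoms.

The basic method is Van Gelder's alternating fixpoint \cite{vg89}, which
takes $O(n\cdot\size(P))$ steps. Berman, Schlipf and Franco \cite{bsf95}
obtained the bound $O(n^{4/3}m^{2/3}+\size(P))$ for $\LP_2$. Lonc and
Truszczy\'nski \cite{lt01} obtained $O(n^2+\size(P))$ for $\LP_1$. They left
three problems open: to reach linear time for $\LP_1$, to treat a
substantially wider syntactic class, and to improve on Van Gelder's
algorithm for arbitrary programs.

Progress on graph algorithms has since changed the picture for $\LP_1$.
Finding false atoms in this class amounts to tracking the vertices reachable
from a source in a digraph that loses edges. For a digraph with $p$ edges,
Bernstein, Probst and Wulff-Nilsen \cite{bpw19} do this in expected total
time $O(p\log^4 p)$, and van den Brand et al.\ \cite{bck24} do it
deterministically in time $p^{1+o(1)}$. The resulting bounds for $\LP_1$,
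namely $O(m\log^4n+\size(P))$ and $m^{1+o(1)}+O(\size(P))$, are immediate, and
we regard them as known. These methods do not cover rules with two positive
atoms. For such rules we know of no improvement on \cite{bsf95}. For $\LP_k$
with $k\geq3$ we know of no bound comparable to it. The quadratic algorithm
of Chatterjee and Henzinger \cite{ch14} for B\"uchi games is related, but the
natural game for a program has a vertex for each rule as well as for each
atom.

Our first result is an algorithm for $\LP_1$ that is always correct and runs
in expected time
\[
O(m\log^3n\log\log n+\size(P)).
\]
It rests on a data structure that maintains strongly connected components
under edge deletions in expected total time $O(p\log^3p\log\log p)$, which
improves the bound of \cite{bpw19}. From that paper we take the hierarchy of
subgraphs and the use of Even--Shiloach labels \cite{es81} with edges of
length zero. Random roots come from Roditty and Zwick \cite{rz08}, and their
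combination with separators from Chechik et al.\ \cite{chi16}. The saving
comes from a different rule for choosing separators. It is based on Seymour's
ball-growing argument \cite{sey95}, which has also been used for static
decompositions of digraphs \cite{bfhl25}. We show that it can be applied
inside the dynamic hierarchy, although the measure by which balls are grown
keeps changing there.

Our second result is a deterministic algorithm that accepts any program. For
$\LP_k$, with $k$ fixed, it runs in time
\[
O(n^{1+1/k}m^{1-1/k}+\size(P)).
\]
This extends the theorem of \cite{lt01} from $k=1$ to every $k$. For $\LP_2$
it replaces $n^{4/3}m^{2/3}$ by $n^{3/2}m^{1/2}$, so that linear time is
reached at $m\geq n^3$ instead of $m\geq n^4$. With no restriction on $P$ we
obtain
\[
O(nm+\size(P))\qquad\mbox{and}\qquad
O\Bigl(n\cdot\size(P)\sqrt{\log\log n/\log n}\Bigr).
\]
The main idea is to replace a large group of rules that share a head and part
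of a body by one shorter rule. The criterion for forming groups is that of
the hitting-set kernel of Fafianie and Kratsch \cite{fk15}. Dynamic kernels
for hitting sets were studied in \cite{amv17,bhrt22}. We search the compressed
program by doubling a degree threshold, an idea from \cite{ch14}.

Section \ref{prel} fixes the notation. Section \ref{algs} reduces the problem
to a repeated search for unfounded sets. Section \ref{one} implements this
search for $\LP_1$, and Section \ref{all} does so for arbitrary programs.
Section \ref{conc} discusses what remains open.

\section{Preliminaries}
\label{prel}

Let $\At$ be the set of atoms of $P$, and let $\overline X=\At\setminus X$.
The \emph{positive part} of a rule is the Horn clause left after its negated
literals are erased. Bodies are treated as sets. The least model $LM(Q)$ of a
Horn program $Q$ can be found in linear time by the algorithm of Dowling and
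Gallier \cite{dg84}. That algorithm keeps, for each clause, the number of
body atoms not yet derived. It therefore also maintains $LM(Q)$ in linear
total time when facts are added one by one.

For $M\subseteq\At$, let $GL(M)$ be the least model of the positive parts of
those rules that negate no atom of $M$. Put
\[
T(F)=GL(\overline F),\qquad A(F)=\overline{GL(T(F))}.
\]
The operators $T$ and $A$ are monotone. The set $F_\wfs$ of false atoms is the
least fixpoint of $A$, and the set of true atoms is $T_\wfs=T(F_\wfs)$
\cite{vg89,lt01}. In particular $\overline{F_\wfs}=GL(T_\wfs)$, and
$A(F)\subseteq F$ implies $F_\wfs\subseteq F$.

Atoms that head no rule are false, and merging them into one atom does not
affect the others. We may thus assume that $n\leq m+1$.

Logarithms are binary. We use a random-access machine with words of
$O(\log\size(P))$ bits. In Section \ref{one} it can also draw a uniform
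integer from a given range in constant expected time. We abbreviate
``strongly connected component'' to SCC.

\section{Algorithms}
\label{algs}

All our algorithms are instances of a template from \cite[Section 3]{lt01}.
We include a proof of its correctness, since our procedures keep information
from one call to the next.

Given $F\subseteq\At$, call a rule \emph{live} if its positive part has no
atom in $F$ and it negates no atom of $T(F)$. Let $Q$ consist of the positive
parts of the live rules, with one clause per rule. A set
$U\subseteq\overline F$ is \emph{unfounded} if the body of every clause of $Q$
with head in $U$ meets $U$. The greatest unfounded set is
$\overline F\setminus LM(Q)$. Let $\Delta$ be any procedure that returns an
unfounded set, and returns a nonempty one whenever that is possible.

\begin{tabbing}
\qquad\=\quad\=\quad\=\kill
\textbf{Algorithm 1}\\
1\>$F:=\emptyset$;\\
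2\>\textbf{repeat}\\
3\>\>bring $T(F)$ and $Q$ up to date;\\
4\>\>$U:=\Delta$;\quad $F:=F\cup U$\\
5\>\textbf{until} $U=\emptyset$;\\
6\>\textbf{return} $T(F)$ and $F$.
\end{tabbing}

\begin{lemma}\label{template}
Algorithm 1 returns $T_\wfs$ and $F_\wfs$. The program $Q$ only loses
clauses, and the time spent outside $\Delta$ is $O(\size(P))$.
\end{lemma}
\begin{proof}
Suppose that $F\subseteq F_\wfs$ and that an unfounded set $U$ meets
$\overline{F_\wfs}=GL(T_\wfs)$. In a derivation of $GL(T_\wfs)$, consider the
rule that produces the first atom of $U$. Its positive part avoids
$F_\wfs\supseteq F$, and it negates no atom of $T_\wfs\supseteq T(F)$. So it is
live. Its positive body avoids $U$, a contradiction. Hence $F\subseteq F_\wfs$
throughout. On termination,
$\overline F\subseteq LM(Q)\subseteq GL(T(F))$. Thus $A(F)\subseteq F$, and
$F=F_\wfs$.

To maintain $T(F)$, regard each negated literal as a new atom, add it as a
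fact when its atom enters $F$, and use the Dowling--Gallier algorithm. Both
$F$ and $T(F)$ only grow. The rules that die are found by scanning the
occurrences of an atom when it enters one of these sets.
\end{proof}

\section{Procedure $\Delta$ for the class $\LP_1$}
\label{one}

Most of this section concerns a digraph $G$ whose edges are deleted one at a
time, in an order that does not depend on our random choices. Initially $G$
has $p\geq2$ edges and no loops, parallel edges or isolated vertices. The aim
is to maintain its SCCs. We return to programs in Theorem \ref{main1}.

Informally, a vertex set is certified to be strongly connected by short paths
to and from a root. When the paths become long, we set a few edges aside and
split the set. The edges set aside are passed to another copy of the same
structure, where they are the only edges that contribute to the length of a
path. Each copy passes on at most half of the edges it receives.

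\subsection*{Levels, balls and cuts}

Put
\[
L=\lfloor\log p\rfloor+1,\qquad \ell=\lceil\log 2p\rceil+2,\qquad
\delta=16\ell\lceil\log\ell\rceil+2 .
\]
The \emph{weight} $w(v)$ of a vertex is its total degree in the initial
graph. Functions on vertices are extended to sets by summation.

Every edge has a \emph{rank}, initially $0$. To \emph{promote} an edge is to
increase its rank by one. Let $H_i$ be the spanning subgraph formed by the
undeleted edges of rank at most $i$. Each $H_i$ only loses edges, and $H_{-1}$
has none.

There are \emph{levels} $0,\dots,L-1$, with independent sources of randomness.
Level $i$ keeps a partition of the vertices into \emph{clusters}, starting
with a single cluster, and it promotes only edges of rank $i$. Time $0$ is the
initialization, and time $t\geq1$ follows the $t$th deletion. At each time
the levels take turns in increasing order. We will see that after its turn the
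clusters of level $i$ are the SCCs of $H_i$. A level never uses information
from higher levels.

Fix a level $i$. Its \emph{blocks} are the clusters of level $i-1$, or the
singletons if $i=0$. An edge of $H_i$ has \emph{length} $1$ if its rank is
$i$, and length $0$ otherwise. Lengths can only increase. For a cluster $X$,
let $\dist_X$ be the distance in the induced subgraph $H_i[X]$. Let $\mu(v)$
count the edges incident with $v$ that have so far attained rank $i$,
including those deleted or promoted since. Each cluster is stored as a doubly
linked list, together with $w(X)$ and $\mu(X)$. Each vertex knows its cluster.

The \emph{out-ball} of radius $j$ around $v\in X$ is
$B=\{u\in X:\dist_X(v,u)\leq j\}$. Its \emph{boundary} is the set of edges of
$H_i$ from $B$ to $X\setminus B$. All of them have length $1$. In-balls and
their boundaries are defined by reversing the edges. Let $c$ be the size of the
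boundary of $B$, and let $x=\min\{\mu(B),\mu(X\setminus B)\}$. The ball is
\emph{sparse} if
\begin{equation}\label{sparse}
4\ell c\leq x\,\bigl\lfloor\log(\mu(X)/x)\bigr\rfloor,
\end{equation}
where the right-hand side is $0$ for $x=0$. Thus an unbalanced split is allowed
a proportionally larger boundary. To \emph{cut} a sparse ball $B\neq X$ is to
promote its boundary and to replace $X$ by the clusters $B$ and $X\setminus B$.
Cuts are the only way in which ranks and clusters change.

\begin{lemma}\label{ball}
For each vertex $v$ of a cluster $X$, and each of the two directions, some
ball around $v$ of radius at most $\delta$ is sparse. The sparse ball $B$ of
least radius can be found in $O(w(B))$ steps.
\end{lemma}
\begin{proof}
Suppose that the balls $B_0,\dots,B_\delta$ of radii $0,\dots,\delta$ are not
sparse. Let $c_j$ be the size of the boundary of $B_j$. Put $b_j=\mu(B_j)$ and
$M=\mu(X)\leq2p$. Each $c_j$ is positive, and $\mu$ counts a boundary edge at
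both ends. Hence
\[
1\leq b_j\leq M-1\qquad\mbox{and}\qquad b_{j+1}\geq b_j+c_j .
\]
Let $x_j=\min\{b_j,M-b_j\}$, $\lambda_j=\log(M/x_j)$ and $y=1/(8\ell)$. Then
$1\leq\lambda_j\leq\ell$. As $\lfloor\lambda_j\rfloor\geq\lambda_j/2$, the
failure of (\ref{sparse}) gives $c_j>y\lambda_jx_j$.

Consider the $\delta$ indices $j<\delta$. We use the inequalities
$-\log(1-u)\geq\log(1+u)\geq u$ for $0\leq u<1$.
\begin{itemize}
\item If $b_{j+1}\leq M/2$, then $x_{j+1}\geq(1+y\lambda_j)x_j$, so
$\lambda_{j+1}\leq(1-y)\lambda_j\leq2^{-y}\lambda_j$.
\item If $b_j\geq M/2$, then $x_{j+1}\leq(1-y\lambda_j)x_j$, so
$\lambda_{j+1}\geq(1+y)\lambda_j\geq2^{y}\lambda_j$.
\end{itemize}
The indices of either kind are consecutive, so there are at most
$(\log\ell)/y$ of each. At most one index is of neither kind. Thus
$\delta\leq16\ell\log\ell+1$, a contradiction.

To find $B$, grow the ball one layer at a time. Close the current layer under
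edges of length $0$, count the edges from that layer to the rest of $X$ outside
the ball, and test (\ref{sparse}). Only edges incident with $B$ are scanned.
\end{proof}

\begin{lemma}\label{ranks}
Let $K_i$ be the number of edges that ever attain rank $i$. Then
$K_{i+1}\leq K_i/2$. Consequently $H_{L-1}=G$ at all times.
\end{lemma}
\begin{proof}
Let $\Phi=\sum_X\mu(X)\log\mu(X)$, where $X$ ranges over the clusters of level
$i$ and $0\log0=0$. Always $\Phi\geq0$. We may regard $\mu$ as starting from
zero and undergoing $2K_i$ unit increments. Each increment raises $\Phi$ by at
most $\log2p+\log e\leq\ell$. A cut into parts of measures $a$ and $b$ lowers
$\Phi$ by
\[
a\log\frac{a+b}{a}+b\log\frac{a+b}{b}.
\]
By (\ref{sparse}), this is at least $4\ell$ times the number of promoted edges.
Therefore $4\ell K_{i+1}\leq2\ell K_i$. Since $K_0=p<2^L$, we get $K_L=0$.
\end{proof}

\subsection*{The work of one level}

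To \emph{open} a cluster $X$ is to start a new \emph{epoch}. We record
$W=w(X)$ and draw a \emph{root} $r\in X$, choosing each vertex $v$ with
probability $w(v)/W$. We call $X$ the \emph{initial set} and $W$ the
\emph{weight} of the epoch. During the epoch, $R$ denotes the cluster that
contains $r$. A vertex $v\in R$ is \emph{far} if $\dist_R(r,v)>5\delta$ or
$\dist_R(v,r)>5\delta$.

At the start of its first turn, the level opens its only cluster. In every
turn it calls \emph{repair} on clusters with a far vertex until none remains.

\begin{tabbing}
\qquad\=\quad\=\quad\=\quad\=\kill
\textbf{procedure} $\mathit{repair}(R)$\\
1\>\textbf{while} $R$ has a far vertex $v$ \textbf{do}\\
2\>\>\textbf{if} $\dist_R(r,v)>5\delta$ \textbf{then} $B:=$ the least sparse in-ball around $v$\\
3\>\>\textbf{else} $B:=$ the least sparse out-ball around $v$;\\
4\>\>cut $B$;\quad $R:=R\setminus B$;\\
5\>\>\textbf{if} $w(R)>W/2$ \textbf{then} open $B$\\
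6\>\>\textbf{else} \{end the epoch; $\mathit{trim}(B,W)$; open $R$; \textbf{return}\}.\\[1ex]
\textbf{procedure} $\mathit{trim}(Y,W)$\\
7\>\textbf{while} $w(Y)>3W/4$ \textbf{do}\\
8\>\>take any $v\in Y$ and grow its two least sparse balls in $Y$, alternating\\
\>\>\>single steps; abandon a ball once its weight exceeds $3W/4$;\\
9\>\>\textbf{if} both are abandoned \textbf{then} leave the loop; \quad(* the epoch \emph{fails} *)\\
10\>\>$B:=$ the ball completed first;\quad cut $B$;\quad open $B$;\quad $Y:=Y\setminus B$;\\
11\>open $Y$.
\end{tabbing}

By Lemma \ref{ball} and the triangle inequality, the ball chosen in lines 2--3
satisfies
\begin{equation}\label{away}
\dist_R(r,u)+\dist_R(u,r)>4\delta\qquad\mbox{for all }u\in B.
\end{equation}
In particular $r\notin B$. In line 10 we have $w(B)<w(Y)$. So every cut
properly refines the partition, and each turn terminates.

For an illustration, let $G$ be a long directed cycle. At level $0$ the
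predecessor of the root is far. The first cut promotes one edge and makes $H_0$
acyclic, and level $0$ ends its turn with singleton clusters. Level $1$ sees
the same cycle, but by Lemma \ref{ranks} its length is at most half as large.
This continues until some level finds no far vertex and keeps the whole cycle
as one cluster.

\begin{lemma}\label{correct}
After each turn of level $i$, its clusters are the SCCs of $H_i$. During the
turn, its blocks are the SCCs of $H_{i-1}$ and each cluster is a union of
blocks.
\end{lemma}
\begin{proof}
After a cut, $H_i$ has no edge between the two parts in one of the directions.
Since $H_i$ only loses edges, each of its SCCs always lies within one cluster.
At the end of a turn no vertex is far, so each cluster is strongly connected.
This proves the first assertion. The second follows from the first, applied to
level $i-1$, and from $H_{i-1}\subseteq H_i$.
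\end{proof}

We now estimate the running time, beginning with a single epoch.

\begin{lemma}\label{epochcost}
The structure can be implemented so that an epoch of weight $W$, together
with its call of trim, costs $O(\delta W)$ steps. Each deletion costs $O(L)$
further steps.
\end{lemma}
\begin{proof}
We explain how to detect vertices with $\dist_R(r,v)>5\delta$. The other
direction is symmetric. Each $v\in R$ has a label $d(v)$, set to $0$ when the
epoch starts. An edge $(u,v)$ of $H_i[R]$ \emph{supports} a block $C$ if
\[
u\notin C,\qquad v\in C,\qquad d(u)+\mathit{length}(u,v)\leq d(v).
\]
Before looking for a far vertex, we apply the following step as long as
possible. Choose an unsupported block $C\subseteq R$ with $r\notin C$ and with
labels at most $5\delta$, and add $1$ to all its labels. Blocks only split, so
labels are constant on blocks. By Lemma \ref{correct}, so are distances from
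$r$ during the turn.

We claim that $d(v)\leq\dist_R(r,v)$ always holds. Distances never decrease,
so only a raising step could violate this. If the label of a block
$C\not\ni r$ equals its distance, then the edge on which a shortest path from
$r$ first enters $C$ supports $C$. Hence such a block is not raised.

When no step applies, start at a block with label at most $5\delta$ and follow
supporting edges backwards. Labels do not increase along the way. A repeated
block would give a cycle of edges of length $0$ through distinct SCCs of
$H_{i-1}$, which is impossible. So we reach the block of $r$, and obtain a path
whose length is at most the starting label. It follows that
$d(v)=\min\{\dist_R(r,v),5\delta+1\}$.

We store with each edge whether it supports a block, and with each block the
number of its supporting edges. Blocks ready to be raised, and far vertices,
are kept on lists. Raising $C$ takes $O(w(C))$ steps, for a total of
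$O(\delta W)$ in the epoch. A deletion needs $O(1)$ updates at each level.
Cutting $B$ takes $O(w(B))$ steps: we move its vertices to a new cluster and
re-examine their incident edges. This includes the updates at level $i+1$,
where a block splits and some lengths and values of $\mu$ increase. No other
level is affected.

The balls cut in line 4 are disjoint, so they are found and cut in $O(W)$
steps altogether. The same holds for line 10, because the search that does not
finish first makes at most one step more than the other. A failure in line 9
costs $O(W)$, and so does opening the epoch.
\end{proof}

\begin{lemma}\label{epochs}
For each level and each vertex $v$, the expected number of epochs whose
initial set contains $v$ is $O(\log p)$.
\end{lemma}
\begin{proof}
Fix all random choices of the levels below $i$. Consider an epoch of level $i$
opened at time $t_0$ with initial set $X$ and weight $W$. Condition on the
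choices made at level $i$ before its root $r$ is drawn. We first show that the
epoch fails with probability at most $1/2$.

For $t\geq t_0$, let $D_t$ be the digraph on $X$ whose edges are those that
belonged to $H_i[X]$ at the opening and are undeleted at time $t$. An edge has
length $1$ in $D_t$ if it has attained rank $i$ by the turn of level $i$ at time
$t$, and length $0$ otherwise. Later promotions by level $i$ are ignored, so the
graphs $D_t$ do not depend on $r$. Let
\[
Z_t(u)=\{u'\in X:\dist_{D_t}(u,u')+\dist_{D_t}(u',u)\leq4\delta\}.
\]
These sets shrink as $t$ grows. Let $\theta(u)$ be the first $t\geq t_0$ with
$w(Z_t(u))\leq W/2$, or $\infty$ if there is none.

Suppose that the epoch ends at time $t$. Shortest paths of $D_t$ between $r$
and a vertex of $Z_t(r)$, in either direction, stay within $Z_t(r)$. We show by
induction that no ball cut in line 4 during the epoch meets $Z_t(r)$. If the
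earlier balls avoid this set, then it lies in $R$ and level $i$ has promoted no
edge inside it during the epoch. The paths just mentioned are therefore present
in $H_i[R]$, with lengths no greater than in $D_t$. By (\ref{away}), the next
ball avoids $Z_t(r)$ too. Thus $Z_t(r)\subseteq R$ when the epoch ends. At that
moment $w(R)\leq W/2$, so $\theta(r)\leq t$.

Suppose that, in addition, the epoch fails. The two abandoned balls are subsets
of $X$ of weight more than $3W/4$, so their intersection $I$ has weight more
than $W/2$. They have a common center and radii at most $\delta$. As $H_i[Y]$
is a subgraph of $D_t$ with the same lengths, $I\subseteq Z_t(u)$ for every
$u\in I$. Hence $\theta(u)>t$ on $I$, and
\begin{equation}\label{early}
w(\{u\in X:\theta(u)>\theta(r)\})>W/2 .
\end{equation}
Among all $r$ satisfying (\ref{early}), take one with the largest $\theta(r)$.
The set in (\ref{early}) for that vertex contains none of them. So they have
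total weight less than $W/2$, and the probability of failure is at most $1/2$.

Now list the epochs whose initial sets contain $v$, and let $J$ be their
number, which is at most the number of vertices. Each is opened by its
predecessor. Their weights are nonincreasing and lie in $[1,2p]$. Call one of
them \emph{bad} if it has a successor of more than $3/4$ of its weight. By
lines 5--11, a bad epoch must fail. So the expected number of bad epochs is at
most $\mathbb E[J]/2$. There are at most $\log_{4/3}(2p)+1$ other epochs.
Thus $\mathbb E[J]\leq2\log_{4/3}(2p)+2$.
\end{proof}

\begin{theorem}\label{scc}
The SCCs of a digraph with $p$ edges and no isolated vertices can be maintained
explicitly, without error, under any fixed sequence of edge deletions in
expected total time $O(p\log^3p\log\log p)$.
\end{theorem}
\begin{proof}
By Lemmas \ref{ranks} and \ref{correct}, the clusters of level $L-1$ are the
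SCCs of $G$. By Lemma \ref{epochs}, the weights of the epochs of one level have
expected sum $O(\sum_vw(v)\log p)=O(p\log p)$. By Lemma \ref{epochcost}, the
expected total time is $O(L\delta p\log p)$.
\end{proof}

\begin{theorem}\label{main1}
The well-founded semantics of a program $P\in\LP_1$ can be computed, without
error, in expected time $O(m\log^3n\log\log n+\size(P))$.
\end{theorem}
\begin{proof}
Build a digraph on $\At\cup\{z\}$, where $z$ is new. It has an edge $(b,a)$,
for $b\neq a$, as long as $Q$ contains $a\leftarrow b$. It has an edge $(z,a)$
as long as $Q$ contains the fact $a$. It also has a permanent edge $(a,z)$ for
each atom $a$. Repeated clauses are identified by radix sort and counted. The
number of edges satisfies $p=O(m)$ and $\log p=O(\log n)$.

An atom is in $LM(Q)$ exactly when it is reachable from $z$, that is, when it
lies in the SCC of $z$. Whenever the top-level cluster of $z$ is cut, we list
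the part that does not contain $z$. Procedure $\Delta$ performs the pending
deletions and returns the newly listed atoms in sorted order. They form the set
$\overline F\setminus LM(Q)$. Each atom is listed once, so this costs
$O(n\log n)$ in total.

The output of $\Delta$ does not depend on the random choices. The sequence of
deletions is therefore determined by $P$, and the claim follows from Theorem
\ref{scc} and Lemma \ref{template}.
\end{proof}

\section{Procedure $\Delta$ for arbitrary programs}
\label{all}

A large unfounded set pays for a full computation of $LM(Q)$, since only a few
such sets can occur. To find small ones we use a compressed version of $Q$. In
it, an atom of a small unfounded set heads few clauses, so atoms heading many
clauses can be left out of the search.

Fix an integer $k\geq1$ and an even integer $q\geq4$. A rule is \emph{short}
if it has at most $k$ positive body atoms, and \emph{long} otherwise. Let $m_k$
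be the number of long rules. Let $N$ be $n$ plus the total size of the positive
parts of all rules, so that $n\leq N\leq2\,\size(P)$. The constants in Lemmas
\ref{kerneltime} and \ref{search} do not depend on $k$ or $q$.

\subsection*{Compressing the short rules}

We maintain a collection of Horn clauses called \emph{items}. The \emph{basic}
items are the distinct positive parts of the live short rules. An item is
either \emph{free} or a member of one \emph{bundle}. A bundle has a head $a$
and a \emph{core} $C$, a set of atoms with $0<|C|<k$. All its members have head
$a$ and contain $C$ in their bodies. The bundle is represented by its own
\emph{derived} item $a\leftarrow C$, which may in turn belong to a later
bundle. Derived items are kept distinct from all other items, even when they
are equal as clauses.

For $0<|C|\leq k$, let $\deg(a,C)$ be the number of free items with head $a$
whose bodies contain $C$, and let $\capa(C)=q^{k-|C|}$. At the start we insert
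the basic items one by one. We delete a basic item when the last rule that
gives rise to it dies.

\begin{tabbing}
\qquad\=\quad\=\quad\=\quad\=\kill
\textbf{procedure} $\mathit{insert}(x)$, where $x$ is $a\leftarrow B$\\
1\>make $x$ free;\\
2\>\textbf{if} $\deg(a,C)=\capa(C)$ for some $C\subseteq B$ with $0<|C|<k$ \textbf{then}\\
3\>\>move these $\capa(C)$ items to a new bundle with core $C$;\\
4\>\>create its derived item $x'$;\quad $\mathit{insert}(x')$.\\[1ex]
\textbf{procedure} $\mathit{delete}(x)$\\
5\>discard $x$;\\
6\>\textbf{if} $x$ was in a bundle, with core $C$, that now has $\capa(C)/2$ members \textbf{then}\\
7\>\>dissolve the bundle and \emph{delete} its derived item;\\
8\>\>\emph{insert} its remaining members one by one.
\end{tabbing}

For instance, let $k=2$ and $q=4$. The four clauses $a\leftarrow b,c_j$, for
$j=1,\dots,4$, form a bundle represented by $a\leftarrow b$. While at least
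three of them survive, a set of at most two atoms can meet all their bodies
only by containing $b$. When two are left, the bundle is dissolved.

Let $K$ consist of the free items and the positive parts of the live long
rules. Define \emph{$K$-unfounded} sets like unfounded sets, with $K$ in place
of $Q$. Let $f(a)$ be the number of free items with head $a$.

\begin{lemma}\label{kernel}
\begin{enumerate}
\item Every $K$-unfounded set is unfounded.
\item Every unfounded set with at most $q/2$ atoms is $K$-unfounded.
\item If $U$ is $K$-unfounded and $a\in U$, then $f(a)\leq|U|q^{k-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $|C|=k$, then $\deg(a,C)\leq1=\capa(C)$, since items with $k$ body atoms are
basic. If $0<|C|<k$, then $\deg(a,C)<\capa(C)$ holds before every execution of
line 1. Indeed, line 1 can only turn such inequalities into equalities. If it
does, line 3 removes $x$ from the free items and restores them all. So
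$\deg(a,C)\leq\capa(C)$ at all times.

The items form a forest in which the children of a derived item are the members
of its bundle. The roots are the free items and the leaves are the basic ones.
The body of an item is contained in the bodies of its children. This gives (1).

For (2), consider a bundle with head $a$ and core $C$. When it was formed, each
atom $b\notin C$ occurred in at most $\capa(C\cup\{b\})=\capa(C)/q$ bodies of
its members. It has gained no members since, and it still has more than
$\capa(C)/2$. Thus a set of at most $q/2$ atoms that meets the bodies of all
members also meets $C$. Induction from the leaves to the roots gives (2).

For (3), each free item with head $a$ has a body atom in $U$. Hence
$f(a)\leq\sum_{b\in U}\deg(a,\{b\})\leq|U|q^{k-1}$.
\end{proof}

\begin{lemma}\label{kerneltime}
The program $K$ can be maintained in total time $O(k2^km+\size(P))$.
\end{lemma}
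\begin{proof}
Suppose that $h$ bundles have been formed up to some moment. At most $m+h$
items have been created, so there have been at most $m+h$ deletions. A
dissolved bundle releases exactly as many members as were deleted from it.
So there have been at most $2(m+h)$ insertions. Forming a bundle uses up at
least $q\geq4$ free items, and each insertion supplies one. Hence
$4h\leq2(m+h)$, that is, $h\leq m$. There are thus $O(m)$ calls in all.

At the start, radix sort the pairs $(a,C)$ in which $a$ is the head of a short
rule and $C$ is a subset of its positive body. This takes
$O(k2^km+\size(P))$ steps and also identifies repeated positive parts. For each
distinct pair with $C\neq\emptyset$, keep $\deg(a,C)$ and a doubly linked list
of the items it counts. Each item points to the records of the subsets of its
body. A derived item copies these pointers from a member of its bundle.
Capacities above $2m$ are never reached and need not be stored. Creating an
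item, making it free, or removing it from the free items then takes $O(k2^k)$
steps. Each of these events occurs $O(m)$ times.
\end{proof}

\subsection*{Searching the compressed program}

Let $o(a)$ be the number of live long rules with $a$ in the positive body. Put
\[
\load(a)=k\,f(a)+o(a).
\]
For each atom we keep its load, the list of free items it heads, the list of
its positive occurrences in live long rules, and the number of live long rules
it heads. This fits within the bound of Lemma \ref{kerneltime}.

\begin{tabbing}
\qquad\=\quad\=\quad\=\kill
\textbf{procedure} $\Delta$\\
1\>\textbf{for} $\lambda=1,2,4,\dots$, while $\lambda<2N/n$, \textbf{do}\\
2\>\>$U:=$ the greatest $K$-unfounded set whose atoms have load at most $\lambda$;\\
3\>\>\textbf{if} $U\neq\emptyset$ \textbf{then return} $U$;\\
4\>\textbf{return} $\overline F\setminus LM(Q)$.
\end{tabbing}

By Lemma \ref{kernel}(1) and line 4, this procedure may be used in Algorithm 1.

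\begin{lemma}\label{search}
With this procedure, Algorithm 1 runs in time
\[
O\bigl(\size(P)+k2^km+kq^{k-1}n^2+nN/q+n\,m_k\bigr).
\]
\end{lemma}
\begin{proof}
We first show that line 2 takes $O(n\lambda)$ steps. Let $\Lambda$ be the set
of atoms in $\overline F$ with load at most $\lambda$. Let $K'$ consist of the
clauses of $K$ with heads in $\Lambda$, each body being intersected with
$\Lambda$. The required set is $\Lambda\setminus LM(K')$.

The free items contribute size $O(n\lambda)$ to $K'$. By scanning the
occurrence lists of the atoms of $\Lambda$, we assemble in $O(n\lambda)$ steps
the restricted bodies of all live long rules whose positive bodies meet
$\Lambda$. If an atom $a\in\Lambda$ heads more live long rules than were
encountered, the others all restrict to the fact $a$, which we add once. So
$K'$ is built, and its least model found, in $O(n\lambda)$ steps.

Consider a call that returns $U\neq\emptyset$. Let $e(U)$ be the number of live
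long rules whose positive bodies meet $U$, and put
\[
\beta(U)=kq^{k-1}|U|+e(U).
\]
The returned sets are disjoint, and the rules counted by $e(U)$ die after the
call. The values $\beta(U)$ therefore sum to at most $kq^{k-1}n+m_k$. By Lemma
\ref{kernel}(3), if $U$ is $K$-unfounded, then each of its atoms has load at
most $\beta(U)$. There are three cases.

\emph{The set is returned in line 3.} The call costs $O(n\lambda)$. Either
$\lambda=1$, or $U$ has an atom of load more than $\lambda/2$, because the
previous iteration found nothing. So the cost is $O(n\beta(U))$.

\emph{The set is returned in line 4 and $|U|\leq q/2$.} The call costs $O(N)$.
By Lemma \ref{kernel}(2), $U$ is $K$-unfounded. The last value of $\lambda$
tried was at least $N/n$, so $U$ has an atom of load more than $N/n$. Again the
cost is $O(n\beta(U))$.

\emph{The set is returned in line 4 and $|U|>q/2$.} There are at most $2n/q$
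such calls, each of cost $O(N)$.

The last call, which returns $\emptyset$, costs $O(N)$. Adding the bounds of
Lemmas \ref{template} and \ref{kerneltime} completes the proof.
\end{proof}

Compression gains little when $\size(P)$ is close to $n$. In that range we use
a bounded exhaustive search, as Chatterjee, Jurdzi\'nski and Henzinger
\cite{cjh03} did for B\"uchi games of bounded degree.

\begin{lemma}\label{local}
Let $S=\size(P)$. For all integers $\tau\geq\sigma\geq2$, Algorithm 1 can be
implemented in time $O(S(\tau^{\sigma+1}+n/\sigma+S/\tau))$.
\end{lemma}
\begin{proof}
Call $U\subseteq\overline F$ \emph{small} if $|U|\leq\sigma$ and the clauses of
$Q$ with heads in $U$ have total size at most $\tau$. A \emph{search} from an
atom $a$ starts with $U=\{a\}$. If $U$ is not small, the current branch is
abandoned. If $U$ is unfounded, the search succeeds. Otherwise we take a clause
with head in $U$ and body disjoint from $U$, and try adding each of its body
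atoms to $U$ in turn. The search tree has $O(\tau^\sigma)$ nodes, each of cost
$O(\tau)$. If $a$ belongs to a small unfounded set, some branch stays within
that set, so the search succeeds.

Keep a queue that initially holds all atoms. When a rule dies, append its head.
Procedure $\Delta$ removes atoms from the queue, skips those in $F$, and
searches from the others until it finds a set to return. There are at most
$n+m\leq2S$ searches in total.

When the queue is empty, no nonempty small unfounded set $U$ exists. Otherwise
consider the last search from an atom of $U$. It failed, as that atom is not in
$F$. No rule with head in $U$ has died since, as this would have caused a later
search. So $U$ was already small and unfounded then, a contradiction.

In this situation $\Delta$ returns $\overline F\setminus LM(Q)$, at cost
$O(S)$. That set is empty or not small, so this happens at most
$n/\sigma+S/\tau+1$ times.
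\end{proof}

It remains to choose the parameters.

\begin{theorem}\label{main2}
The well-founded semantics of $P$ can be computed deterministically in time
\begin{enumerate}
\item $O(n^{1+1/k}m^{1-1/k}+\size(P))$, if $P\in\LP_k$ and $k\geq1$ is fixed;
\item $O(nm+\size(P))$, for every $P$;
\item $O\bigl(n\cdot\size(P)\sqrt{\log\log n/\log n}\bigr)$, for every $P$ with
$n\geq4$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Here $m_k=0$ and $N=O(m)$. Apply Lemma \ref{search} with
$q=2\lceil(N/n)^{1/k}\rceil+2$. Both $q^{k-1}n^2$ and $nN/q$ are
$O(n^{1+1/k}N^{1-1/k})$.

(2) Apply Lemma \ref{search} with $k=1$ and $q=2N+2$, and recall that
$n\leq m+1$.

(3) By (2) we may assume that $n$ is large. Put $S=\size(P)$, $d=S/n$ and
$\gamma=\sqrt{\log n/\log\log n}$.

If $d\geq(\log n)^\gamma$, take $k=\lfloor\gamma/2\rfloor$ and
$q=2k+2\leq\log n$. Then
\[
k^2q^{k-1}\leq q^{k+1}\leq d,\qquad k^22^k\leq n,\qquad m_k\leq S/k .
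\]
So every term in Lemma \ref{search} is $O(nS/k)=O(nS/\gamma)$.

If $d<(\log n)^\gamma$, take $\sigma=\lfloor\gamma/8\rfloor$ and
$\tau=\lceil\sigma d\rceil$. Then $\sigma+1\leq\gamma/4$ and
$\log\tau\leq2\gamma\log\log n$, so $\tau^{\sigma+1}\leq\sqrt n$. Also
$S/\tau\leq n/\sigma$. Lemma \ref{local} gives the bound $O(nS/\gamma)$.
\end{proof}

\section{Conclusions}
\label{conc}

We have improved the theorem of Lonc and Truszczy\'nski in two directions. For
their class $\LP_1$, Theorem \ref{main1} gains a factor $\log n/\log\log n$ in
the main term of the best bound available from dynamic graph algorithms. The
same gain holds for maintaining SCCs under deletions. Theorem \ref{main2}
extends their deterministic bound to every class $\LP_k$, where the term $nm$
in the cost of the alternating fixpoint is divided by $(m/n)^{1/k}$. It also
shows that Van Gelder's bound is not optimal for arbitrary programs.

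We have not settled whether $\LP_1$ admits a linear-time algorithm. Our faster
algorithm for this class is randomized, and its deterministic complexity is not
improved here. For arbitrary programs with $\size(P)=O(n)$, our saving is less
than polynomial. Whether these can be handled in time $O(n^{2-\varepsilon})$
for some $\varepsilon>0$ remains open, even within $\LP_2$.

\end{document}
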